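# Hierarchical Mass Matrices and the Order of Rotations for Any Number of Generations

Claude

*Autonomous unpublished manuscript*

**Abstract**

For any number $N$ of generations, I give necessary and sufficient conditions for a complex Yukawa matrix to be diagonalized, at leading order, by rotations between neighboring generations. The angles of these rotations are then the same in every order of diagonalization.

For large mixing, the freedom to choose the order is lost from four generations on. I attach an integer to each sequence of $N(N-1)/2$ rotations and show that the sequence parametrizes every mixing matrix if this integer is nonzero. For $N=4$ the converse also holds, and the twelve parametrizations of three generations become 7776. Of the 720 orders of six distinct rotations, exactly 48 fail, each missing a fraction $4\pi^2/105$ of all unitary matrices. For large $N$, some orders reach only an exponentially small fraction.

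## A. Introduction

Quark mass matrices are usually diagonalized by products of plane rotations, and the Cabibbo-Kobayashi-Maskawa (CKM) matrix is parametrized in the same way. For three generations, Rašin [1] proposed four conditions, h1)–h4), under which the leading rotations lie in the (1,2) and (2,3) planes. He showed that these two angles do not depend on which rotation is done first, and discussed which CKM parametrizations suit such matrices. That discussion uses the fact that each of the twelve products of three rotations, with successive planes distinct, gives the general mixing matrix [2–4].

Leading-order formulas for three generations are obtained by removing the heavy states one at a time [5–7]. For more generations, particular products are known to be general, both in flavor physics [8–10] and in optics [11,12]. When only neighboring indices are rotated, the question is settled by the Bruhat decomposition [13]. For arbitrary planes I know of no criterion, and the order is sometimes taken to be a free choice [14]. A related ordering problem, for preparing a single state, was studied in [15].

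In this paper I improve both parts of [1]. First, h1)–h4) turn out to be neither necessary nor sufficient. I replace them by conditions that are both, for any $N$, and prove independence of the order with an error bound. Second, I show that the general validity of every order is special to $N\le3$. I give a test that applies for all $N$, and a complete classification for $N=4$.

Section B sets up the notation and two lemmas. Section C treats hierarchical matrices. Section D gives the test and shows how badly an order can fail. Section E classifies the four-generation parametrizations, and Section F concludes.

## B. Diagonalizing with a Prescribed Sequence of Rotations

Let $h$ be a nonsingular Yukawa matrix and $H=h^\dagger h$. Write
$$R^\dagger HR=\Lambda={\rm diag}(\lambda_1,\dots,\lambda_N),\qquad \lambda_1<\dots<\lambda_N ,$$
so that the CKM matrix is $V=R^{u\dagger}R^d$. With matrix units $E_{ij}$, the rotation in the plane $(ij)$, $i<j$, is
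$$R_{ij}(z)=\exp(zE_{ij}-\bar zE_{ji}),\qquad z=\theta e^{i\delta}.$$

A *sequence* is a list $w=(\beta_1,\dots,\beta_m)$ of $m=N(N-1)/2$ planes, the least number allowed by parameter counting. An *order* is a sequence in which every plane occurs once. A sequence *reaches* a unitary matrix $U$ if
$$U=R_{\beta_1}(z_1)\cdots R_{\beta_m}(z_m)\times(\text{diagonal phases}).\tag{1}$$
Let $f(w)$ be the fraction of $U(N)$, in Haar measure, that $w$ reaches. I call $w$ *complete* if it reaches every $U$.

A complete sequence is a CKM parametrization in the usual sense. Its planes connect all the indices, so rephasing makes the $N-1$ rotations of a spanning tree real. This leaves $m$ angles and $(N-1)(N-2)/2$ phases.

It helps to remove the phases from (1). A *frame* is an ordered set of $N$ orthogonal lines, such as those spanned by the columns of a unitary matrix. The partial products in (1) give a *chain* of frames $F_0,\dots,F_m$. Here $F_0=(e_1,\dots,e_N)$ is the standard frame, $F_m=(u_1,\dots,u_N)$ is given by the columns of $U$, and $F_k$ differs from $F_{k-1}$ only in the two lines labeled by $\beta_k$. Every such chain comes from a product (1). I call $w$ *simple* if every $U$ has either exactly one chain or infinitely many. In particular, a simple sequence is complete.

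**Lemma 1.** *The following operations preserve $f$, completeness, simplicity, and the property of reaching all permutation matrices:*

- *relabeling the indices;*
- *reversing the sequence;*
- *interchanging two successive disjoint planes;*
- *twisting at $k$, which means exchanging the two indices of $\beta_k$ in all later planes.*

*Proof.* Relabeling conjugates $U$ by a permutation, reversal replaces $U$ by $U^\dagger$, and disjoint rotations commute. For a twist, exchange the two lines labeled by $\beta_k$ in each of $F_k,\dots,F_m$. This is a bijection onto the chains of the twisted sequence, and it exchanges two columns of $U$. ∎

The next lemma is a two-sided form of Givens elimination. Suppose $w=w_Lw_0w_R$, where $w_0$ consists of $(N-1)(N-2)/2$ planes that avoid an index $s$. Start from the set $\{s\}$ and read $w_R$ from left to right. Whenever a plane has exactly one index in the current set, call it *efficient* and add its other index to the set. Do the same for $w_L$, starting again from $\{s\}$ and reading from right to left.

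**Lemma 2.** *If some plane of $w_L$ or $w_R$ is not efficient, then $f(w)=0$. If all are efficient and $w_0$ is simple on the other $N-1$ indices, then $w$ is simple.*

*Proof.* The line labeled $s$ does not change during $w_0$. Call it $\xi$. It lies in the span $E$ of the lines of $F_0$ labeled by the final set for $w_L$. It also lies in the span $E'$ of the lines of $F_m$ labeled by the final set for $w_R$. Since $w_L$ and $w_R$ contain $N-1$ planes together,
$$\dim E+\dim E'\le N+1,$$
with equality exactly when all of these planes are efficient. If the inequality is strict, then $E\cap E'=0$ for almost every $U$, so $f=0$.

In the case of equality, $E\cap E'$ contains one line or infinitely many. Choose $\xi$ among them. The first plane of $w_L$ has one index $i$ that belongs to the set built from the rest of $w_L$, and one that does not. So line $i$ of $F_1$ must be the projection of $\xi$ on this plane, or is arbitrary if the projection vanishes.

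Continue in this way through $w_L$, and from the other end through $w_R$. The two frames obtained share the line $\xi$, and $w_0$ joins them. At each stage there is one choice or there are infinitely many, and every choice can be continued. ∎

A single rotation is simple for $N=2$. For $N=3$, take $s$ outside the middle plane. Lemma 2 then shows that all twelve sequences with distinct successive planes are simple. I call three such planes on three indices a *triangle*.

Both lemmas hold, with the same proofs, for real rotations and real orthogonal matrices.

## C. Hierarchical Structures for $N$ Generations

Consider a family of matrices depending on a small parameter, and write $x\ll y$ for $|x|\le o(1)|y|$. I call $H$ *hierarchical* if $\lambda_j\ll\lambda_{j+1}$ for all $j$ and the off-diagonal elements of $R$ tend to zero.

Let $\Delta_j$ be the minor of $H$ on rows and columns $j,\dots,N$, with $\Delta_{N+1}=1$. For $i<j$, let $\Delta_{ij}$ be the same minor with row $j$ replaced by row $i$. Put
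$$p_j=\frac{\Delta_j}{\Delta_{j+1}},\qquad \ell_{ij}=\frac{\Delta_{ij}}{\Delta_j},\qquad \ell_{ji}=\bar\ell_{ij}.$$
These give the triangular factorization $H=LDL^\dagger$. Here $D={\rm diag}(p_j)$, and $L$ is upper triangular with unit diagonal and entries $\ell_{ij}$. The conditions that replace h1)–h4) are:

**c1)** $p_j\ll p_{j+1}$ for all $j$;

**c2)** $\ell_{ij}\ll1$ for all $i<j$;

**c3)** $\ell_{ij}\ll\ell_{k,k+1}$ whenever $i\le k<j$ and $j\ge i+2$.

Let $\epsilon=\max|\ell_{ij}|$, $\gamma_j=p_j/p_{j+1}$ and $\gamma=\max\gamma_j$. Let $\tau_{ij}$ be the largest product $|\ell_{ik}\ell_{kl}\cdots\ell_{nj}|$ along a path from $i$ to $j$ with distinct indices and at least two steps.

**Theorem 1.**

*(a) $H$ is hierarchical if and only if c1) and c2) hold.*

*(b) In that case every order diagonalizes $H$ with a unique set of small parameters $z_{ij}$, and*
$$z_{ij}=\ell_{ij}\,[1+O(\gamma+\epsilon^2)]+O(\tau_{ij}).\tag{2}$$
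*The constants depend only on $N$.*

*(c) For hierarchical $H$ and any order, the neighboring rotations dominate, in the sense that $z_{ij}\ll z_{k,k+1}$ for the indices in c3), if and only if c3) holds. Then, in every order,*
$$z_{k,k+1}=\ell_{k,k+1}\,[1+O(\gamma+\epsilon)].\tag{3}$$

*Proof of (a).* Fix $j$. Let $C(M)$ be the matrix of minors of $M$ of size $N-j+1$, so that $C(MM')=C(M)C(M')$. Let $\Pi$ be the projector on the basis vector $\{j,\dots,N\}$.

Under c1) and c2), the factorization $H=LDL^\dagger$ gives $C(H)/(p_j\cdots p_N)\to\Pi$. The largest eigenvalue of $C(H)$ is $\lambda_j\cdots\lambda_N$, and its eigenvector is the exterior product of columns $j,\dots,N$ of $R$. Since this holds for all $j$, we get $\lambda_j/p_j\to1$, and $R$ becomes diagonal.

Conversely, if $H$ is hierarchical, then $H=R\Lambda R^\dagger$ gives $C(H)/(\lambda_j\cdots\lambda_N)\to\Pi$. The surviving entry of $C(H)$ is $\Delta_j$, while $\Delta_{ij}$ is an off-diagonal entry. Hence $p_j/\lambda_j\to1$ and $\ell_{ij}\to0$.

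*Proof of (b).* In any order, the product of rotations is
$$R(z)=1+\sum_{i<j}(z_{ij}E_{ij}-\bar z_{ij}E_{ji})+O(z^2).$$
The $z_{ij}$ are therefore local coordinates near the standard frame, which gives existence and uniqueness.

Put $Y=L^\dagger R(z)$ and $W=L^{-1}R(z)$. The equation $R^\dagger HR=\Lambda$ becomes $DY=W\Lambda$. Eliminating $\lambda_i$ between the $(j,i)$ and $(i,i)$ entries gives
$$Y_{ji}W_{ii}-\gamma_i\cdots\gamma_{j-1}\,Y_{ii}W_{ji}=0,\qquad i<j.\tag{4}$$
These equations are analytic in $z,\bar z,\ell,\bar\ell$ and the $\gamma_k$ near zero, and their linear part is $\bar\ell_{ij}-\bar z_{ij}=0$. By the implicit function theorem, $z_{ij}$ is a convergent power series in $\ell,\bar\ell,\gamma_k$ with linear term $\ell_{ij}$.

Rephasing the fields multiplies both $\ell_{ij}$ and $z_{ij}$ by $e^{i(\phi_i-\phi_j)}$. So every monomial in the series carries this charge. Draw each factor $\ell_{kl}$ as an arrow from $k$ to $l$. There is then a net outflow of one at $i$, a net inflow of one at $j$, and balance elsewhere. The arrows must contain a path from $i$ to $j$.

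The monomials containing a path of two or more steps sum to $O(\tau_{ij})$. Every other monomial is $\ell_{ij}$ times a neutral factor. A neutral factor other than a constant contains some $\gamma_k$ or at least two $\ell$'s. This proves (2).

*Proof of (c).* Assume c3) and let $i\le k<j$. A path from $i$ to $j$ has a step that joins an index $\le k$ to an index $>k$, and this step is $O(|\ell_{k,k+1}|)$. Thus $\tau_{ij}=O(\epsilon|\ell_{k,k+1}|)$. Now (2) gives both (3) and the dominance.

Equations (4) can equally be solved for $\ell$ in terms of $z$, with the same charges. So (2) also holds with $z$ and $\ell$ interchanged, and the same argument gives the converse. ∎

For three generations, denote the elements of $H$ by $\lambda_{ij}$ as in [1]. Then $p_2=\lambda_{22}-|\lambda_{23}|^2/\lambda_{33}$ and
$$\ell_{13}=\frac{\lambda_{13}}{\lambda_{33}},\qquad \ell_{23}=\frac{\lambda_{23}}{\lambda_{33}},\qquad \ell_{12}=\frac{\lambda_{12}-\lambda_{13}\lambda_{32}/\lambda_{33}}{p_2}.$$
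These are the familiar leading angles [1,5,7]. Two examples, with $t\to0$, show that c1)–c3) differ from h1)–h4) in both directions.

**Example I.** Take $p=(t^{16},t^8,1)$ and $(\ell_{12},\ell_{23},\ell_{13})=(t,t^2,t^3)$, the orders of magnitude commonly assigned to up quarks. Conditions c1)–c3) hold. But $\lambda_{12}\approx t^5\gg p_2$, which violates h2).

**Example II.** Take $p=(t^8,t^2,1)$ and $(\ell_{12},\ell_{23},\ell_{13})=(0,t,t^2)$, so that
$$H=\begin{pmatrix}t^4+t^8&t^3&t^2\\ t^3&2t^2&t\\ t^2&t&1\end{pmatrix}.$$
Conditions h1)–h3) hold. So does h4), through its alternative $\lambda_{13}\gg\lambda_{12}s_{23}$ with $\lambda_{22}\lesssim\lambda_{23}^2/\lambda_{33}$. Yet (2) gives $z_{13}\approx t^2$ and $z_{12}=O(t^3)$, so the (1,3) rotation is much larger than the (1,2) rotation.

## D. Can the Rotations Always Be Taken in Any Order?

For three generations every order works even when the mixing is large. To study general $N$, introduce the divided differences
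$$\partial_{ij}P=\frac{P-P|_{x_i\leftrightarrow x_j}}{x_i-x_j}$$
on polynomials in $x_1,\dots,x_N$, and define the integer
$$\nu(w)=\left|\,\partial_{\beta_1}\cdots\partial_{\beta_m}\;x_1^{N-1}x_2^{N-2}\cdots x_{N-1}\right|.\tag{5}$$

**Theorem 2.** *If $\nu(w)\neq0$, then $w$ is complete. Almost every $U$ has finitely many chains, and their number is at least $\nu$ and has the parity of $\nu$. If $\nu$ is odd, real rotations also reach every real orthogonal matrix.*

The proof applies the construction of Bott and Samelson [16] and its standard relation to divided differences [17]. The operators $\partial_{ij}$ for arbitrary planes were studied in [18].

*Proof.* The partial chains $(F_0,\dots,F_k)$ form a manifold $\Gamma_k$. It is a bundle over $\Gamma_{k-1}$ whose fiber is the sphere of lines in a complex plane. So $\Gamma_m$ is closed and oriented, and it has the same dimension $2m$ as the manifold $\mathcal F$ of frames. Let $\Phi:\Gamma_m\to\mathcal F$ send a chain to its last frame. I claim that $|\deg\Phi|=\nu$.

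On $\Gamma_k$, interpret $x_i$ as the first Chern class of the $i$-th line of $F_k$, and let $\beta_k=(ij)$. The other lines, and the sum of lines $i$ and $j$, come from $\Gamma_{k-1}$. Hence a polynomial symmetric in $x_i,x_j$ is the pullback of the same polynomial on $\Gamma_{k-1}$.

Any polynomial can be written as $P=Q+x_i\,\partial_{ij}P$, where $Q$ and $\partial_{ij}P$ are symmetric in $x_i,x_j$. The class $x_i$ integrates to $\pm1$ on the fiber, so integration over the fiber sends $P$ to $\pm\partial_{ij}P$. The monomial in (5) integrates to $\pm1$ on $\mathcal F$ [17]. Integrating its pullback over the $m$ spheres in turn proves the claim.

By Sard's theorem almost every frame is a regular value. A regular value has finitely many preimages, whose signs add up to $\deg\Phi$ [19]. A frame that is not reached is a regular value with no preimage, and so forces $\nu=0$. For real frames, the same calculation with Stiefel-Whitney classes gives the degree modulo 2. ∎

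It follows that a simple sequence has $\nu=1$. Twists and relabelings change $\Phi$ only by diffeomorphisms, so they preserve $\nu$.

**Example III.** For $N=4$ consider the order $w_*$ given by
$$R_{34}R_{13}R_{24}R_{14}R_{23}R_{12}.\tag{6}$$
In a chain, $F_1=(e_1,e_2,\xi,\xi')$ and $F_5=(\eta,\eta',u_3,u_4)$. Here $\xi\perp\xi'$ lie in $\langle e_3,e_4\rangle$, and $\eta\perp\eta'$ lie in $\langle u_1,u_2\rangle$. The middle frame $F_3=(n_1,\dots,n_4)$ satisfies
$$\langle n_1,n_3\rangle=\langle e_1,\xi\rangle,\qquad \langle n_1,n_4\rangle=\langle\eta,u_4\rangle,\qquad \langle n_2,n_3\rangle=\langle\eta',u_3\rangle .$$
The first of these planes meets both of the others, so
$$\det(e_1,\xi,\eta,u_4)=0,\qquad \det(e_1,\xi,\eta',u_3)=0.\tag{7}$$

Conversely, suppose (7) holds. Then $\langle e_1,\xi\rangle$ meets the two mutually orthogonal planes in unique lines $n_1$ and $n_3$, and these determine the whole chain. So chains correspond exactly to solutions $(\xi,\eta)$ of (7).

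Now take
$$U=\begin{pmatrix}0&0&\cos\theta&-\sin\theta\\0&0&\sin\theta&\cos\theta\\1&0&0&0\\0&1&0&0\end{pmatrix},\qquad 0<\theta<\frac\pi2 .\tag{8}$$
Both $\xi$ and $\eta$ lie in $\langle e_3,e_4\rangle$, and (7) requires $\xi=\eta$ and $\xi=\eta'$. This is impossible. **No choice of angles and phases in (6) gives the matrix (8).** In particular, $\nu(w_*)=0$.

The set of matrices missed is large.

**Theorem 3.** *The order $w_*$ reaches the fraction*
$$f(w_*)=1-\frac{4\pi^2}{105}\approx0.624$$
*of $U(4)$. For every $N$ there is an order with $f=(1-4\pi^2/105)^{\lfloor N/4\rfloor}$.*

*Proof.* I first count the chains, then compute their average number from the Jacobian of $\Phi$, and finally pass to general $N$.

*Number of chains.* The two bilinear forms in (7) are nondegenerate at (8), and hence for almost every $U$. The first equation then gives $\xi$ as a Möbius function of $\eta$, and the second gives $\eta'$ as a Möbius function of $\xi$. The map $\eta'\mapsto\eta$ is antiholomorphic. So the solutions are the fixed points of an antiholomorphic Möbius map of the sphere.

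If such a map has three fixed points, it is conjugate to complex conjugation and fixes a circle. Since $\nu=0$, Theorem 2 now shows that almost every $U$ has either no chain or two. Therefore
$$2f\;{\rm vol}\,\mathcal F=\int_{\Gamma_6}|J|,\tag{9}$$
where $J$ is the Jacobian of $\Phi$.

*The Jacobian.* Give anti-Hermitian generators $\Omega$ the norm $\frac12{\rm tr}\,\Omega^\dagger\Omega$. Each sphere then has area $\pi$, and $c_k^2=\cos^2\theta_k$ is uniformly distributed on $[0,1]$. Also ${\rm vol}\,\mathcal F=\prod_{k=1}^3{\rm vol}\,\mathbb{CP}^k=\prod_{k=1}^3\pi^k/k!=\pi^6/12$. So (9) says that $f=6\langle|J|\rangle$, where the brackets denote the average over chains.

Let $T_k$ be the space of generators diagonal in $F_k$. Let $P_k$ and $P_k'$ be the two-dimensional spaces of off-diagonal generators in the plane $\beta_k$, taken in $F_k$ and in $F_{k-1}$ respectively. Move the $k$-th sphere by turning all later frames rigidly. Any other way of moving it differs by motions of later spheres and gives the same determinant. With unit volume elements on each space,
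$$|J|=|P_1\wedge\dots\wedge P_6\wedge T_6| .$$
The sums $P_k\oplus T_k$ and $T_{k-1}\oplus P_k'$ are orthogonal decompositions of the same space. Using this for $k=6,5,4$ gives
$$|J|=|P_1\wedge P_2\wedge P_3\wedge T_3\wedge P_4'\wedge P_5'\wedge P_6'|.$$
In the frame $F_3$, the five inner factors are the diagonal generators and the planes (13), (24), (14), (23). Only the components $\Omega_{12}$ and $\Omega_{34}$ of $P_1$ and $P_6'$ remain.

Write $s_k=\sin\theta_k$. Up to phases in the coefficients,
$$\xi=c_2n_3+s_2n_1,\quad \xi'=c_3n_4+s_3n_2,\quad \eta=c_4n_1+s_4n_4,\quad \eta'=c_5n_2+s_5n_3 .$$
The generator $\alpha\,\xi\xi'^\dagger+\alpha'\eta\eta'^\dagger-{\rm h.c.}$ therefore has, again up to fixed phases,
$$\Omega_{12}=s_2s_3\,\alpha+c_4c_5\,\alpha',\qquad \Omega_{34}=c_2c_3\,\alpha-s_4s_5\,\bar\alpha' .$$
The real determinant of this map from $(\alpha,\alpha')$ gives
$$|J|=|A-B|,\qquad A=\prod_{k=2}^5c_k^2,\qquad B=\prod_{k=2}^5s_k^2 .$$

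*The average.* By symmetry, $\langle|A-B|\rangle=2\langle A\,{\rm sgn}\ln(A/B)\rangle$. Insert ${\rm sgn}\,y=\frac2\pi\int_0^\infty\sin(qy)\,dq/q$. Its partial integrals are uniformly bounded, so it may be interchanged with the average. Euler's beta integral gives
$$\langle A\,(A/B)^{iq}\rangle=\left[\frac{(1+iq)\,\pi q}{2\sinh\pi q}\right]^4 .$$
With $r=\pi q$,
$$f=\frac6{\pi^2}\int_0^\infty\Big(1-\frac{r^2}{\pi^2}\Big)\frac{r^4\,dr}{\sinh^4r}.$$
Expanding $\sinh^{-4}r=\frac83\sum_{n\ge1}(n^3-n)e^{-2nr}$ gives
$$f=\frac6{\pi^2}\Big[2\big(\zeta(2)-\zeta(4)\big)-\frac{15}{\pi^2}\big(\zeta(4)-\zeta(6)\big)\Big]=1-\frac{4\pi^2}{105}.$$

*General $N$.* For $N\le3$ take any order. For $N\ge4$, let $w_N$ begin with the blocks $(1j)(2j)(3j)(4j)$ for $j=5,\dots,N$. Follow these by $w_*$ on the first four indices and by $w_{N-4}$ on the rest.

The blocks must bring the span of the first four lines to $X=\langle u_1,\dots,u_4\rangle$, since later rotations preserve this span. In block $j$, line $j$ must be chosen orthogonal to $X$ inside a five-dimensional space. There is one such line or there are infinitely many. As in Lemma 2, the block reaches each of them in one way or in infinitely many.

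The chains of the blocks form a closed manifold of dimension $8(N-4)$, which is also the dimension of the space of subspaces $X$. By Sard's theorem, almost every $X$ therefore has exactly one such chain. Given $X$, the frames $(u_1,\dots,u_4)$ and $(u_5,\dots,u_N)$ are independent and uniformly distributed in $X$ and $X^\perp$. Hence $f(w_N)=f(w_*)f(w_{N-4})$. ∎

## E. CKM Parametrizations for Four Generations

Two successive rotations in the same plane merge, and then $f=0$. This leaves $6\cdot5^5=18750$ sequences for $N=4$.

**Theorem 4.** *For $N=4$, a sequence is complete if and only if $\nu\ne0$. There are exactly 7776 complete sequences: 7680 simple ones, and 96 with $\nu=2$. The same sequences, and no others, are complete for real rotations.*

*Of the 720 orders, exactly 48 are incomplete. They are those in which the second and third rotations commute and the fourth and fifth also commute. Each of them has $f=1-4\pi^2/105$.*

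*Proof.* Place the indices at the corners of a square with sides
$$a=(12),\qquad b=(23),\qquad c=(34),\qquad d=(14).$$
Relabel so that $\beta_1=a$, and proceed from left to right. If $\beta_{k+1}$ is a diagonal, twist at $k$. This turns the two diagonals into the two sides adjacent to $\beta_k$. Every sequence thus becomes a walk on the sides of the square.

Record each of the five steps as $+$ if it follows $a\to b\to c\to d\to a$, as $-$ if it goes the other way, and as $\circ$ if it jumps to the opposite side. Of the five original choices for $\beta_{k+1}$, two give $+$, two give $-$, and one gives $\circ$.

Reflecting the square reverses all signs. Twisting at both planes of a $\circ$ step reverses all later signs. So each block of signs between $\circ$'s can be reversed independently. A string with $n$ signs in $g$ blocks then represents $6\cdot2^{n+g}$ sequences. This number is doubled if reading the string backward gives a new string, up to these sign changes.

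If the string contains $\circ\circ$, two rotations can be brought together and merged. If it contains $+-+$ or $-+-$, a triangle is followed by a plane that is not efficient. In both cases $f=0$. Up to the equivalences above, 24 strings remain: five with no $\circ$, eleven with one, seven with two, and one with three.

**Case I: strings containing a triangle.** In 21 of the strings a triangle appears, after at most one interchange of disjoint planes. It is bracketed in the tables below. Lemma 2 applies, with $s$ the index outside the triangle.

In fourteen of these strings all three outer planes are efficient, so the sequences are simple:

| 768 sequences each | | 384 sequences each | |
|---|---|---|---|
| `+−−−−` | $[aba]dcb$ | `∘++++` | $c[ada]bc$ |
| `++−−−` | $a[bcb]ad$ | `∘+++−` | $acd[aba]$ |
| `+−−++` | $[aba]dab$ | `∘+−−−` | $a[cdc]ba$ |
| `+∘+++` | $ad[bab]c$ | `∘+−−+` | $a[cdc]bc$ |
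| `+∘+−−` | $ab[dad]c$ | `+∘++∘` | $ad[bab]d$ |
| `+−∘++` | $[aba]cda$ | `+∘+−∘` | $ab[dad]b$ |
| | | `++∘+∘` | $[aba]cbd$ |
| | | `+−∘+∘` | $[aba]cdb$ |

This gives $6\cdot768+8\cdot384=7680$ sequences.

In the other seven, some outer plane is not efficient, so $f=0$:

| String | Planes | String | Planes |
|---|---|---|---|
| `+−−−+` | $[aba]dcd$ | `+−∘+−` | $[aba]cdc$ |
| `∘++−−` | $ac[dad]c$ | `∘+++∘` | $c[ada]bd$ |
| `+∘++−` | $abd[aba]$ | `∘++−∘` | $ac[dad]b$ |
| `++∘++` | $[aba]cbc$ | | |

**Case II: the string `∘+∘+∘`.** This represents 96 sequences, among them $(12)(34)(13)(24)(12)(34)$. The cosine-sine decomposition [20] writes every unitary, or real orthogonal, $4\times4$ matrix as $G\,R_{13}R_{24}\,G'$. Here $G$ and $G'$ are block diagonal with $2\times2$ unitary, or orthogonal, blocks. So these sequences are complete. Applying the six divided differences from the right gives
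$$x_1^3x_2^2x_3\to x_1^3x_2^2\to x_1^2x_2^2\to x_1^2(x_2+x_4)\to(x_1+x_3)(x_2+x_4)\to x_2-x_1\to-2,$$
and hence $\nu=2$.

**Case III: the string `+∘+∘+`.** This is the class of $w_*$. It is incomplete by Example III, where the matrix missed is real.

**Case IV: the string `+++++`.** A representative is $(12)(23)(34)(14)(12)(23)$. I show that it misses the permutation $(u_1,u_2,u_3,u_4)=(e_4,e_1,e_2,e_3)$.

A chain would have $F_1=(\xi,\xi',e_3,e_4)$ and $F_5=(e_4,\eta,\eta',e_3)$, with $\xi$ and $\eta$ in $\langle e_1,e_2\rangle$. Both $\xi$ and $\eta'$ are lines of $F_3$, with labels 1 and 3. They are therefore orthogonal, and so $\eta=\xi$. Line 2 does not change from $F_2$ to $F_4$, so it lies in both $\langle\xi',e_3\rangle$ and $\langle e_4,\eta\rangle$. These planes are orthogonal, which is a contradiction.

The complete sequences are thus the 7680 simple ones, with $\nu=1$, and the 96 of Case II, with $\nu=2$. All others have $\nu=0$ by Theorem 2. Every step above also holds over the reals.

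It remains to identify the incomplete orders. An order has $f>0$, since it gives local coordinates near the identity. So an incomplete order belongs to Case III or Case IV.

An order also reaches every permutation. To see this, run through its planes from last to first. Whenever the two indices lie in the same cycle of the current permutation, multiply on the right by their transposition. This splits the cycle and separates the two indices. Cycles never merge, and every pair is visited, so the result is the identity. The original permutation is therefore a product of some of these transpositions, taken in the given order. This excludes Case IV.

An order belongs to Case III exactly when $\beta_2,\beta_3$ are disjoint and $\beta_4,\beta_5$ are disjoint. The planes $\beta_1,\beta_6$ then form the third disjoint pair, and there are $3!\cdot2^3=48$ such orders. Their value of $f$ follows from Lemma 1 and Theorem 3. ∎

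## F. Discussion and Conclusions

Conditions c1)–c3) characterize, for any number of generations, the hierarchical matrices whose leading rotations connect neighboring generations. For these matrices every order may be used, and the leading angles are the ratios of minors in (3).

For $N\ge4$, the assumption of small mixing cannot be dropped. If $H=U\Lambda U^\dagger$ with $U$ as in (8), the order (6) cannot diagonalize $H$ with the masses in increasing order, however hierarchical the masses are. This matters for scans with a fourth generation or a sterile neutrino, where a product of all six rotations need not cover the parameter space. The usual choice $R_{34}R_{24}R_{14}R_{23}R_{13}R_{12}$ [8] is safe, since it is simple by Lemma 2.

If a plane is repeated, even small mixing may be missed. Twisting (6) at its second and third planes gives $R_{34}R_{13}R_{24}R_{23}R_{14}R_{34}$. This sequence still reaches 62% of $U(4)$, but by (8) it misses $R_{12}(\theta)$ for arbitrarily small $\theta>0$.

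For $N\ge5$, the condition $\nu\neq0$ is sufficient for completeness, and Theorem 3 gives orders that fail. I have not determined whether the condition is also necessary there.
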